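\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ddt}{\frac{\partial}{\partial t}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Singularities of the $(n-1)$-plurisubharmonic flow]{Singularities and continuation of the $(n-1)$-plurisubharmonic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, as long as its reference form is big, the $(n-1)$-plurisubharmonic flow on a compact Hermitian manifold becomes singular exactly along the divisors whose volume vanishes. The flow has a canonical continuation which is smooth outside finitely many divisors. If the canonical bundle is pseudoeffective, this gives a numerical formula for the maximal time and a solution for all time. If the canonical bundle is big, the rescaled solution converges.
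\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected complex manifold $M$ of dimension $n\ge 3$, and two Hermitian metrics $\omega$ and $\omega_0$ on it. Writing $\Ric^C$ for the Chern-Ricci form, we study the $(n-1)$-plurisubharmonic flow
\begin{equation}\label{flow}
\ddt\omega_t^{n-1}=-(n-1)\Ric^C(\omega_t)\wedge\omega^{n-2},\qquad \omega_t|_{t=0}=\omega_0,
\end{equation}
proposed by Tosatti-Weinkove \cite{TW4,TW5}. It keeps $\omega_t$ balanced if $\omega_0$ is balanced and $\omega$ is K\"ahler. It keeps $\omega_t$ Gauduchon if $\omega_0$ is Gauduchon and $\omega$ is astheno-K\"ahler, that is, $\partial\ov\partial\omega^{n-2}=0$. Put
\[
\Phi_t=\omega_0^{n-1}-t(n-1)\Ric^C(\omega)\wedge\omega^{n-2}.
\]
Gill \cite{Gill} proved that \eqref{flow} has a unique smooth solution with maximal time
\begin{equation}\label{gill}
T=\sup\{t>0\mid \Phi_t+\ddbar\psi\wedge\omega^{n-2}>0\text{ for some }\psi\in C^\infty(M)\},
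\end{equation}
and suggested that the flow should reflect the geometry of $M$. Since then Sz\'ekelyhidi-Tosatti-Weinkove \cite{STW} have proved Gauduchon's conjecture, and Zheng \cite{Zh} has given a parabolic proof. Those results concern equations whose solutions stay smooth. Here we determine what causes the singularity at time $T$, where it forms, and what happens afterwards.

Allowing singular potentials in \eqref{gill} gives a second time
\[
T^*=\sup\{t>0\mid \Phi_t+\ddbar\psi\wedge\omega^{n-2}\ge\varepsilon\omega^{n-1}\text{ for some }\psi\in L^1(M),\ \varepsilon>0\},
\]
the inequality being one of currents. Clearly $T\le T^*$, and $T^*=\infty$ if $K_M$ is pseudoeffective.

Let $D$ be a prime divisor. By Lemma \ref{divisors}, there is a positive integrable function $h_D$ on $D_{\rm reg}$, unique up to scale, with $\partial\ov\partial(h_D[D]\wedge\omega^{n-2})=0$ on $M$. If $\omega$ is astheno-K\"ahler, we can take $h_D=1$. The function
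\[
\Vol_t(D)=\int_Dh_D\,\Phi_t
\]
is affine in $t$, and equals $\int_Dh_D\,\omega_t^{n-1}$ for $t<T$.

\begin{theorem}\label{main1}
For any Hermitian metrics $\omega$ and $\omega_0$,
\[
T=\sup\{t<T^*\mid \Vol_t(D)>0\text{ for every prime divisor }D\}.
\]
If $T<T^*$, then the prime divisors with $\Vol_T(D)=0$ form a nonempty finite set. As $t\to T$, the metrics $\omega_t$ converge smoothly to a Hermitian metric near a point $x$ if and only if $x$ lies on none of these divisors.
\end{theorem}

For instance, if $K_M$ is pseudoeffective and $\omega$ is astheno-K\"ahler, then
\[
T=\min_D\ \frac{\int_D\omega_0^{n-1}}{(n-1)\int_D\Ric^C(\omega)\wedge\omega^{n-2}},
\]
where $D$ runs over the prime divisors for which the denominator is positive, and $T=\infty$ if there are none. Subvarieties of higher codimension play no role. In particular, if some nonempty pluricanonical system has no fixed divisor, then the flow is smooth for all time, whether or not $K_M$ is nef.

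The flow can be continued through its singularities. In the next statement, the potential is the function $u$ in the scalar equation \eqref{scalar} below.

\begin{theorem}\label{main2}
There is an increasing family $(B_t)_{0\le t<T^*}$ of unions of at most $h^{1,1}_{BC}(M)$ prime divisors, empty exactly when $t<T$, with the following properties.
\begin{enumerate}
\item The set $\{(x,t)\mid x\notin B_t\}$ is open in $M\times[0,T^*)$, and $\omega_t$ extends to a smooth solution of \eqref{flow} on it.
\item The potential of this solution is the largest solution of \eqref{scalar} which, on each compact time interval, is bounded above and smooth outside a proper analytic subset of $M$. No such solution exists beyond $T^*$.
\item Near no point of $B_t$ is $\omega_t$ bounded below by a positive multiple of $\omega$.
\end{enumerate}
\end{theorem}

Thus new singularities appear at no more than $h^{1,1}_{BC}(M)$ times. The sets $B_t$ come from a Zariski decomposition of $\Phi_t$ (Lemma \ref{zariski}). On manifolds of general type we also find the limit of the continued flow.

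\begin{theorem}\label{main3}
Suppose $K_M$ is big. Then, outside a finite union of prime divisors, $t^{-1/(n-1)}\omega_t$ converges in $C^\infty_{loc}$ as $t\to\infty$. The limit is a Hermitian metric $\omega_\infty$ which is independent of $\omega_0$ and satisfies
\[
\omega_\infty^{n-1}=-(n-1)\Ric^C(\omega_\infty)\wedge\omega^{n-2}.
\]
\end{theorem}

We do not describe the singularity at time $T^*$, where the whole manifold may shrink. Nor do we treat the variant of \eqref{flow} with a gradient term.

The closest earlier results concern other flows. For the Chern-Ricci flow of a Gauduchon metric on a surface, Tosatti-Weinkove \cite{TW2,TW3} showed, using Buchdahl's Nakai-Moishezon criterion \cite{Bu}, that noncollapsing singularities form along curves of vanishing area. Collins-Tosatti \cite{CT} identified the singular set of the K\"ahler-Ricci flow with a null locus, and Dang \cite{Da} extended this to the Chern-Ricci flow under additional hypotheses. Song-Tian \cite{ST} and T\^o \cite{To} continued the K\"ahler-Ricci flow past singularities. For recent regularity results for Monge-Amp\`ere equations in big classes, see \cite{GM,Tr}. Two basic tools of that theory, Demailly's regularization with analytic singularities and the Aubin-Yau estimate, do not apply to \eqref{flow}. The potentials are not quasi-plurisubharmonic, and the known second order estimate involves the supremum of the gradient.

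We now outline the proof. By duality, the obstruction to positivity in \eqref{gill} is a positive $(1,1)$-current $R$ with $\partial\ov\partial(R\wedge\omega^{n-2})=0$. For $t<T^*$, a logarithmic sup-convolution shows that $R$ can be taken to live on a set of finite $(2n-2)$-dimensional measure. We prove that the support of such a current is a divisor. This gives a Nakai-Moishezon criterion, and then two barrier functions with logarithmic poles. We approximate the singular flow by smooth flows whose initial metrics are enlarged near the divisor, and prove a weighted version of the estimate of Hou-Ma-Wu \cite{HMW} for them. The gradient is controlled by the maximum principle near the divisor, and by the Liouville theorem of \cite{TW4} away from it.

\section{Reduction to a scalar flow and notation}

For a real $(1,1)$-form or current $\eta$ we write $\eta\succeq0$ if $\eta\wedge\omega^{n-2}\ge0$. For forms, $\eta\succ0$ means strict positivity. If $\lambda_i$ are the eigenvalues of a form $\eta$ with respect to $\omega$, put
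\[
\sigma=\sum_i\lambda_i,\qquad \mu_k=\sigma-\lambda_k .
\]
Then $\eta\succeq 0$ means that all $\mu_k\ge0$, or equivalently that $\eta$ has nonnegative trace on each complex hyperplane. In that case $|\lambda_i|\le n\sigma$. Since wedging with $\omega^{n-2}$ is an isomorphism on $(1,1)$-forms, a current $\eta\succeq0$ has measure coefficients. For the same reason
\[
\Phi_t=\chi_t\wedge\omega^{n-2},\qquad \chi_t=\chi_0+t\chi_\infty,\qquad\chi_0\succ0,\qquad \chi_\infty=-(n-1)\Ric^C(\omega).
\]
With $\omega_t^{n-1}=(\chi_t+\ddbar u)\wedge\omega^{n-2}$, the flow becomes
\begin{equation}\label{scalar}
\dot u=F(\chi_t+\ddbar u),\qquad \chi_t+\ddbar u\succ0,\qquad u|_{t=0}=0,
\end{equation}
where $F(\eta)=\sum_k\log\frac{\mu_k}{n-1}$. The operator $F$ is concave and increasing. In a unitary frame diagonalizing $\eta$, its linearization is
\[
Lf=\sum_iF^if_{i\ov i},\qquad F^i=\sum_{k\ne i}\frac1{\mu_k}.
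\]
We set $\cF=\sum_iF^i$. Note that $\sum_i F^i\lambda_i=n$, and that $F\ge-n\log\cF-C$ by the arithmetic-geometric mean inequality.

Call a smooth real $(1,1)$-form $\chi$ \emph{ample} if $\chi+\ddbar f\succ0$ for some smooth $f$. Call it \emph{big} if $\chi+\ddbar u\succeq\varepsilon\omega$ for some $u\in L^1(M)$ and $\varepsilon>0$. Both conditions define open convex cones. So $\chi_t$ is ample exactly for $t<T$, and big exactly for $t<T^*$.

By Harvey-Lawson \cite[Theorem 1.1]{HL}, a distribution solution of $\chi+\ddbar u\succeq0$ has an upper semicontinuous representative which is a viscosity solution: $\chi+\ddbar\phi\succeq0$ at any point where a smooth $\phi$ touches $u$ from above. Conversely, viscosity solutions $u\not\equiv-\infty$ are distribution solutions. We always use this representative.

For a prime divisor $D$, let $s_D$ be a defining section of $\mathcal O(D)$, with a smooth norm $|s_D|\le1$ of curvature $\Theta_D$. Then $\ddbar\log|s_D|^2=2\pi[D]-\Theta_D$, and
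\begin{equation}\label{logreg}
\ddbar\log(|s_D|^2+r)\ge-\frac{|s_D|^2}{|s_D|^2+r}\,\Theta_D\qquad(r>0).
\end{equation}
We extend $D\mapsto\Theta_D$ linearly to $\R$-divisors. For a proper analytic subset $Z$ there is a smooth function $0\le q_Z\le1$, vanishing exactly on $Z$, with $\ddbar\log(q_Z+r)\ge-C\omega$ uniformly in $r\ge0$ \cite[Lemma 2.1]{DP}. We write $\cH$ for $(2n-2)$-dimensional Hausdorff measure and $\Ball_r$ for a ball of radius $r$. Positive constants $c,C$ may differ at each occurrence.

\begin{lemma}\label{smoothing}
Let $w$ be semiconvex in local coordinates, and let $\theta$ be a continuous form with $\theta+\ddbar w\succeq0$ almost everywhere. For each $\varepsilon>0$ there is a smooth $w'$ with $|w'-w|<\varepsilon$ and $\theta+\ddbar w'\succeq-\varepsilon\omega$.
\end{lemma}

\begin{proof}
In a chart, $S=\ddbar(w+C|z|^2)$ is a positive current. Its singular part is positive, so the hypothesis holds in the sense of currents. For a semipositive $(1,1)$-form $\alpha$ we have $\alpha\wedge\omega(x)^{n-2}\ge(1-C|x-y|)\,\alpha\wedge\omega(y)^{n-2}$. Applying this to $S$, we see that the mollifications $w_r$ satisfy $\theta+\ddbar w_r\succeq-o(1)\omega$. They converge uniformly, so they can be patched with a regularized maximum, as in Richberg's theorem \cite[I.5.E]{De}.
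\end{proof}

\section{Harmonic currents}

We call a positive $(1,1)$-current $R$ \emph{harmonic} if $\partial\ov\partial(R\wedge\omega^{n-2})=0$. Put $\|R\|=\omega^{n-1}\wedge R$ and $\langle\chi,R\rangle=\int\chi\wedge\omega^{n-2}\wedge R$. Let $\Delta_Rf$ and $|\nabla f|_R^2$ be the densities, with respect to $\|R\|$, of $\ddbar f\wedge\omega^{n-2}\wedge R$ and $\sqrt{-1}\partial f\wedge\ov\partial f\wedge\omega^{n-2}\wedge R$. Thus $R$ is harmonic when $\int\Delta_Rf\,d\|R\|=0$ for all smooth $f$. Fix a smooth cutoff $\beta:\R\to[0,1]$ with $\beta=1$ on $(-\infty,1]$ and $\beta=0$ on $[2,\infty)$.

We begin with the duality argument of Sullivan and Harvey-Lawson \cite{HL0}.

\begin{lemma}\label{duality}
Let $Z\subset M$ be compact. There is a smooth $f$ with $\chi+\ddbar f\succ0$ at every point of $Z$ if and only if $\langle\chi,R\rangle>0$ for every nonzero harmonic $R$ supported in $Z$.
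\end{lemma}

\begin{proof}
Necessity is clear. If there is no such $f$, separate the affine space $\chi+\ddbar C^\infty(M)$ from the open cone $\{\eta\succ0\}$ in the space of continuous forms over $Z$. The separating functional is $\langle\cdot,R\rangle$ for a nonzero harmonic $R$ with $\langle\chi,R\rangle\le0$.
\end{proof}

\begin{lemma}\label{splitting}
Let $w_k$ be smooth functions with $\ddbar w_k\succeq-C\omega$. Suppose that $w_k(x)$ is bounded in $k$ for each $x$ in a Borel set $E$, and tends to $+\infty$ for $x\notin E$. If $R$ is harmonic, so is $1_ER$.
\end{lemma}

\begin{proof}
The function $\Delta_Rw_k$ is bounded below and has integral zero, so it is bounded in $L^1(\|R\|)$. Take a smooth convex $\gamma$ with bounded derivative and with $\gamma''\ge1$ on $[1,2]$. For $A\ge1$, integrating $\Delta_R\gamma(w_k/A)$ gives
\[
A^{-2}\int_{\{A\le w_k\le2A\}}|\nabla w_k|_R^2\,d\|R\|\le C/A.
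\]
Hence $\zeta=\beta(w_k/A)$ satisfies
\begin{equation}\label{cutoff}
\int\left(|\Delta_R\zeta|+|\nabla\zeta|_R^2\right)d\|R\|\le C/A .
\end{equation}
Integrating $\Delta_R(\zeta f)$, we find $|\int\zeta\,\Delta_Rf\,d\|R\||\le C_fA^{-1/2}$. Let $k\to\infty$ and then $A\to\infty$.
\end{proof}

The lemma applies to any proper analytic subset $E$, with $w_k=\log(1+kq_E)$.

\begin{lemma}\label{divisors}
Each prime divisor $D$ supports a nonzero harmonic current, unique up to scale. It has the form $h_D[D]$ with $h_D$ smooth and positive on $D_{\rm reg}$. A harmonic current supported on a finite union of prime divisors is a nonnegative combination of these currents.
\end{lemma}

\begin{proof}
Let $R$ be harmonic and let $V=\{z'=0\}$ be a complex submanifold of a chart. Test against $\zeta\,|z'|^2\beta(|z'|/r)$, with $\zeta$ compactly supported in the chart, and let $r\to0$. This shows that $\Delta_R|z'|^2=0$ on $V$, $\|R\|$-almost everywhere. If $V$ has codimension at least two, then $\ddbar|z'|^2\succ0$, so $\|R\|(V)=0$. By stratification, $R$ has no mass on analytic sets of codimension at least two. If $V$ is a hypersurface, then $1_VR$ is a measure times $\sqrt{-1}dz'\wedge d\ov{z'}$.

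Together with Lemma \ref{splitting}, this reduces the lemma to currents $h[D]$ with $\partial\ov\partial(h\,\omega^{n-2})=0$ on the connected manifold $D_{\rm reg}$. The equation is elliptic. So $h$ is smooth, and is either positive or identically zero.

For existence, suppose that $\ddbar f\succ0$ along $D$. For small $\varepsilon>0$, the function $f+\varepsilon\log q_{{\rm Sing}D}$ has positive Laplacian on $D_{\rm reg}$ and attains its maximum there, which is impossible. Now apply Lemma \ref{duality} with $\chi=0$.

For uniqueness, let $h_1[D]$ and $h_2[D]$ be harmonic with equal masses, and put $h=|h_1-h_2|$. By Kato's inequality, $\nu=\ddbar(h\,\omega^{n-2})$ is a positive measure on $D_{\rm reg}$. Take $\zeta$ as in \eqref{cutoff}, for $R=(h_1+h_2)[D]$ and $E={\rm Sing}D$. Then $1-\zeta$ has compact support in $D_{\rm reg}$, and $\int(1-\zeta)\nu\le C/A$. Hence $\nu=0$. So $h$ is a nonnegative solution with a zero, and $h\equiv0$.
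\end{proof}

We write $\chi\cdot D=\langle\chi,h_D[D]\rangle$, so that $\Vol_t(D)=\chi_t\cdot D$. Pairing \eqref{logreg} for a prime divisor $D'$ with $h_D[D]$ and letting $r\to0$ gives
\begin{equation}\label{offdiag}
\Theta_{D'}\cdot D\ge0\qquad\text{if }D'\ne D.
\end{equation}

The next result is what produces divisors. For $\partial\ov\partial$-closed currents, compare Dinh-Lawrence \cite{DL}. Our use of the nearest point map is related to Santilli's work \cite{Sa} on sets with bounded mean curvature in the viscosity sense.

\begin{proposition}\label{support}
Let $R\neq0$ be a harmonic current with no mass outside a Borel set $E$, where $\cH(E)<\infty$. Then the support $\Sigma$ of $R$ is an analytic hypersurface.
\end{proposition}

\begin{proof}
\emph{Step 1: $\cH(\Sigma)<\infty$.} By a covering argument, it suffices to show that $\cH(E\cap\Ball_r(p))\ge cr^{2n-2}$ for $p\in\Sigma$ and small $r$. Rescale the coordinates and the metric so that this ball is $\Ball_1$, and suppose that $\cH(E\cap\Ball_1)\le\varepsilon$.

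Let $E'\subset E\cap\Ball_1$ be compact, and let $\pi_j:\C^n\to\C^{n-1}$ omit the $j$th coordinate. Choose a smooth $f_j>0$ on the closed ball of radius $2$ in $\C^{n-1}$, with $f_j\ge1$ on $\pi_j(E')$ and $\int f_j\le C\varepsilon$. By \cite{CNS}, the real Monge-Amp\`ere equation $\det D^2\phi_j=f_j$ has a smooth convex solution with zero boundary values. Alexandrov's estimate gives $|\phi_j|\le C\varepsilon^{1/(2n-2)}$.

The function $\phi=\sum_j\phi_j\circ\pi_j$ is convex. On any complex hyperplane, some $\pi_j$ has Jacobian at least $c$. By the arithmetic-geometric mean inequality, $\ddbar\phi\succeq c\omega$ on $E'$. So for a fixed constant $C_1$, the function $\Psi=C_1\phi-|z|^2$ has $\ddbar\Psi\succeq\omega$ on $E'$ and $\ddbar\Psi\succeq-C\omega$ on $\Ball_1$. If $\varepsilon$ is small, then $-|z|^2-\frac18\le\Psi\le-|z|^2$. Take a smooth convex $\gamma$ which vanishes exactly on $(-\infty,-\frac12]$. Then $\gamma(\Psi)$ has compact support in $\Ball_1$, and
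\[
0=\int\Delta_R\gamma(\Psi)\,d\|R\|\ge c\,\|R\|(E'\cap\Ball_{1/2})-C\,\|R\|(\Ball_1\setminus E').
\]
The constants do not depend on $E'$. Letting $E'$ exhaust $E\cap\Ball_1$ in measure contradicts $p\in\Sigma$.

\emph{Step 2: if $\phi$ is smooth and $\phi|_\Sigma$ has a local maximum at $p$, then $\ddbar\phi\not\succ0$ at $p$.} Suppose otherwise. Subtracting $|z-p|^4$, we may assume that the maximum is strict. Take a smooth convex $\gamma$ vanishing exactly on $(-\infty,\phi(p)-\varepsilon]$, with $\varepsilon$ small. Multiply $\gamma(\phi)$ by a cutoff equal to $1$ near $p$. The product $f$ has $\int\Delta_Rf\,d\|R\|>0$, a contradiction.

\emph{Step 3: the nearest point map.} Work in a chart, in a small ball centered on $\Sigma$, and let $d$ be the Euclidean distance to $\Sigma$. The function
\[
f(x)=\tfrac12(|x|^2-d(x)^2)=\max_{y\in\Sigma}\left(\langle x,y\rangle-\tfrac12|y|^2\right)
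\]
is convex. At almost every $x\notin\Sigma$ it is twice differentiable, and $\xi(x)=\nabla f(x)$ is the nearest point of $\Sigma$. Put $A=D^2f(x)\ge0$ and $\nu=x-\xi(x)$. Since $f$ is affine on the segment from $x$ to $\xi(x)$, we have $A\nu=0$. By the Lusin-Whitney theorem, almost all such $x$ lie in a countable union of compact sets, on each of which $\xi$ agrees with a $C^1$ map $\Xi$ with $D\Xi=A$.

We claim that, for almost every $x$, the image $H$ of $A$ is a complex hyperplane. Fix $\varepsilon>0$. For $\xi(x)+z\in\Sigma$ and small $h$, the Taylor expansion of $f(x+h)$ gives
\[
\langle\nu,z\rangle-\tfrac12|z|^2+\langle h,z\rangle-\tfrac12\langle(A+\varepsilon)h,h\rangle\le0.
\]
Take $h=(A+\varepsilon)^{-1}z$ with $z$ small. By Step 2, there is a complex hyperplane on which the quadratic form $(A+\varepsilon)^{-1}$ has trace at most $C$. Letting $\varepsilon\to0$, we find a complex hyperplane orthogonal to $\ker A$. On the other hand, suppose $A$ had rank at least $2n-1$ on a set of positive measure. Restricting $\Xi$ to a suitable real hyperplane would show that $\Sigma$ has positive $(2n-1)$-dimensional measure, contrary to Step 1. This proves the claim.

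\emph{Step 4: for almost every $x$, the symmetric operator $P=(A|_H)^{-1}-I$ anticommutes with the complex structure $J$.} Suppose this fails at every point of a compact set $G$ of positive measure. We may assume that Step 3 applies on $G$, and that $G$ is close to one of its points $x_0$. Let $\pi$ be the orthogonal projection onto $\ker A(x_0)\cong\R^2$. Near $x_0$, the map $\Xi$ embeds each plane $\pi^{-1}(w)$ onto a $C^1$ submanifold $\Sigma_w$. This submanifold carries the $C^1$ vector field $\nu_w(\Xi(x))=x-\Xi(x)$. Put $S_w=\xi(G\cap\pi^{-1}(w))\subset\Sigma\cap\Sigma_w$. At a point $\xi(x)$ of $S_w$, the tangent space of $\Sigma_w$ is $H$, the vector $\nu_w$ is normal to $H$, and the $H$-component of $D\nu_w$ is $P$.

We have $\cH(S_w)>0$ for a set of $w$ of positive measure. Since $\cH(\Sigma)<\infty$, Fubini's theorem applies on $\Sigma\times\R^2\times\R^2$. It shows that the triples $(y,w,w')$ with $y\in S_w\cap S_{w'}$ have positive measure. As $\pi\nu_w(y)=w-\pi y$, the vectors $\nu_w(y)$ and $\nu_{w'}(y)$ are independent over $\R$ for almost all these triples. So we can fix $w,w'$ such that they are independent on a set $S\subset S_w\cap S_{w'}$ with $\cH(S)>0$.

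After discarding a null set, every point of $S$ is a density point of $S$ in both $\Sigma_w$ and $\Sigma_{w'}$. The two tangent spaces then agree along $S$, and their orthogonal complement is a complex line. Thus $\nu_{w'}=a\,\nu_w$ on $S$, where $a$ takes values in $\C\setminus\R$. Differentiate along $S$ and take $H$-components. We get $P'=aP$, where $P'$ is the corresponding operator for $w'$. Both $P$ and $P'$ are symmetric, so $JP$ is symmetric. This says that $JP=-PJ$, a contradiction.

\emph{Step 5.} Almost everywhere, the Hessian of $\log d$ is
\[
d^{-2}(I-A)-2d^{-4}\,\nu\otimes\nu.
\]
It preserves $H\oplus H^\perp$. Its $J$-invariant part is zero on $H^\perp$. On $H$, both $I+P$ and $I-P=J^{-1}(I+P)J$ are positive, and the $J$-invariant part is $d^{-2}(I-(I-P^2)^{-1})\le0$. Since $-\log d$ is locally semiconvex off $\Sigma$, it is plurisubharmonic there. Hence $M\setminus\Sigma$ is locally pseudoconvex. By the theorem of Oka-Nishino, in the form given in \cite{Hi} (see also \cite{Va}), a closed set of locally finite $\cH$-measure with locally pseudoconvex complement is an analytic hypersurface.
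\end{proof}

\section{A Nakai-Moishezon criterion}

The following lemma is modeled on Kiselman's attenuation of singularities \cite{Ki}. We use a sup-convolution in place of his Legendre transform.

\begin{lemma}\label{pole}
There is $a>0$, depending only on $\omega$, with the following property. If $\chi+\ddbar u\succeq\varepsilon\omega$ with $\varepsilon>0$ and $\chi$ is not ample, then some prime divisor $D$ satisfies
\[
\chi\cdot D\le0,\qquad \chi+\ddbar u-2\pi a\varepsilon[D]\succeq\varepsilon\omega.
\]
\end{lemma}

\begin{proof}
Let $\rho$ be a smooth function on $M\times M$, equal to the squared distance $d^2$ near the diagonal and positive off the diagonal. For $\delta>0$ to be chosen, put
\[
u_r(x)=\max_{y\in M}\left(u(y)-\delta\log(r^2+\rho(x,y))\right).
\]
These functions are semiconvex and increase as $r\downarrow0$. Let $E$ be the set where they stay bounded. Let $e_r(x)$ be the largest distance from $x$ to a maximizing point $y$. Then $e_r$ is upper semicontinuous and bounded, and $e_r(x)\to0$ for $x\notin E$.

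For any $x,y$ there is a germ of biholomorphism $\Lambda:(M,y)\to(M,x)$ with unitary differential at $y$ and with two further properties. The first two derivatives of $z\mapsto\rho(\Lambda z,z)$ at $y$ are at most $C\rho(x,y)$, and $|\Lambda^*\chi-\chi|\le C_\chi d(x,y)$ at $y$. This is clear when $x$ and $y$ are far apart. When they are close, take $\Lambda$ affine in a chart with $|D\Lambda-I|\le C|x-y|$. Then $\Lambda z-z$ and its derivatives are $O(|x-y|)$ at $y$, while $\rho$ vanishes to second order on the diagonal.

Suppose $u_r$ is twice differentiable at $x$, and let $y$ be a maximizing point. The function $u_r(\Lambda z)+\delta\log(r^2+\rho(\Lambda z,z))$ touches $u$ from above at $y$, and has a second order expansion there. The viscosity inequality gives
\[
\chi+\ddbar u_r\succeq(\varepsilon-C_0\delta-C_\chi e_r)\,\omega\quad\text{at }x,
\]
where $C_0$ depends only on $\omega$. Take $\delta=\varepsilon/(2C_0)$. Apply Lemma \ref{smoothing} with continuous functions decreasing to $e_r$. For every harmonic $R'$ we obtain
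\begin{equation}\label{pairing}
\langle\chi,R'\rangle\ge\int\left(\frac\varepsilon2-C_\chi e_r\right)d\|R'\|.
\end{equation}
Lemma \ref{smoothing}, applied to $u_{1/k}$, also shows that $E$ satisfies the hypotheses of Lemma \ref{splitting}.

By Lemma \ref{duality} there is a harmonic $R\ne0$ with $\langle\chi,R\rangle\le0$. The current $R'=1_{M\setminus E}R$ is harmonic, and \eqref{pairing} gives $\langle\chi,R'\rangle\ge\frac\varepsilon2\|R'\|(M)$. Therefore $1_ER$ is a nonzero harmonic current with $\langle\chi,1_ER\rangle\le0$.

Next we bound the size of $E$. Let $\mu$ be the positive measure $(\chi+\ddbar u)\wedge\omega^{n-1}$. Green's formula for the Chern Laplacian gives $u(y)\ge-C_0\int d(y,z)^{2-2n}d\mu(z)-O(1)$. So the mean of $u$ over $\Ball_r(x)$ is at least
\[
-C_0\int(r+d(x,z))^{2-2n}d\mu(z)-O(1).
\]
If $x\in E$, the same mean is at most $2\delta\log r+O(1)$. Hence
\[
\limsup_{r\to0}r^{2-2n}\mu(\Ball_r(x))\ge c\varepsilon\qquad(x\in E),
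\]
with $c$ depending only on $\omega$. By the density theorem for Hausdorff measures, $\mu\ge c\varepsilon\,\cH|_E$. In particular $\cH(E)<\infty$.

Proposition \ref{support} and Lemma \ref{divisors} now apply to $1_ER$. They give a prime divisor $D$ with $\chi\cdot D\le0$ and $\cH(D\setminus E)=0$. Thus $\mu\ge c\varepsilon\,\cH|_D$.

Finally, $S=\ddbar u$ is closed and has measure coefficients. In a chart where $D=\{z_1=0\}$, let $r\to0$ in
\[
d\big(z_1\beta(|z_1|/r)\big)\wedge S=d\big(z_1\beta(|z_1|/r)\,S\big).
\]
This gives $dz_1\wedge1_DS=0$. So the real current $1_DS$ is a measure times $\sqrt{-1}dz_1\wedge d\ov{z_1}$, and its trace is $\mu|_D$. Hence $1_{D_{\rm reg}}S\ge2\pi a\varepsilon[D]$ for some $a>0$ depending only on $\omega$. The lemma follows.
\end{proof}

\begin{theorem}\label{nakai}
\begin{enumerate}
\item A form $\chi$ is ample if and only if it is big and $\chi\cdot D>0$ for every prime divisor $D$.
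\item If $\chi+\ddbar u\succeq\varepsilon\omega$ with $\varepsilon>0$, there is an effective $\R$-divisor $N$ such that $\chi-\Theta_N$ is ample and $\chi+\ddbar u\succeq2\pi[N]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is immediate from Lemma \ref{pole}. For (2), if $\chi$ is not ample, replace $(\chi,u)$ by $(\chi-a\varepsilon\Theta_D,\,u-a\varepsilon\log|s_D|^2)$ and repeat, with the same $\varepsilon$. After $k$ steps we have $\chi+\ddbar u\succeq2\pi a\varepsilon\sum_{j\le k}[D_j]$. Pair this with a $\partial\ov\partial$-closed form $e^f\omega^{n-1}$, which exists by \cite{Ga}. The volumes of prime divisors have a positive lower bound, so $k$ is bounded and the process stops.
\end{proof}

For a big form $\chi$, let $\cN(\chi)$ be the set of effective $\R$-divisors $N$ such that $\chi-\Theta_N$ is ample. Following Bauer's approach to Zariski decompositions \cite{Ba}, we observe that this nonempty set is closed under coefficientwise minima. Indeed, let $N''=\min(N,N')$. Then $\chi-\Theta_{N''}$ is big. Given $D$, we may assume that $N''$ and $N$ have the same coefficient along $D$. By \eqref{offdiag}, $(\chi-\Theta_{N''})\cdot D\ge(\chi-\Theta_N)\cdot D>0$. So Theorem \ref{nakai}(1) applies.

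Consequently, the elements of $\cN(\chi)$ have a smallest support $B(\chi)$. Their infimum $N(\chi)$ is a limit of elements with this support.

\begin{lemma}\label{zariski}
Let $\chi$ be big, let $D_1,\dots,D_k$ be the components of $B=B(\chi)$, and write $s_j=s_{D_j}$.
\begin{enumerate}
\item A prime divisor $D$ lies in $B$ if and only if $(\chi-\Theta_{N(\chi)})\cdot D=0$.
\item We have $k\le h^{1,1}_{BC}(M)$.
\item There are functions $\psi,\varphi\le0$, each of the form $\sum_ja_j\log|s_j|^2+f$ with all $a_j>0$ and $f$ smooth, and a neighborhood $U$ of $B$, such that
\[
\chi+\ddbar\psi\succeq c\omega\ \text{ on }M\setminus B,\qquad \ddbar\varphi\succeq\omega\ \text{ on }U\setminus B.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P=\chi-\Theta_{N(\chi)}$, which is a limit of ample forms. Fix $N\in\cN(\chi)$ with support $B$. This divisor provides $\psi$. If $D\not\subset B$, then $P\cdot D\ge(\chi-\Theta_N)\cdot D>0$ by \eqref{offdiag}.

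Suppose that $D\subset B$ and $P\cdot D>0$. For $0<\tau<1$, the divisor $(1-\tau)N(\chi)+\tau N$ lies in $\cN(\chi)$. Remove from it the $D$-component of $\tau N$, and call the result $N'$. Then $\chi-\Theta_{N'}$ is big. It is positive on the prime divisors other than $D$ by \eqref{offdiag}, and on $D$ if $\tau$ is small. So $N'\in\cN(\chi)$. This contradicts the definition of $N(\chi)$ if $D$ occurs in $N(\chi)$, and that of $B$ otherwise. This proves (1).

Since ampleness is open, $Y=N-N(\chi)$ has a positive coefficient $y_j$ along each $D_j$. By (1), $\Theta_Y\cdot D_i<0$ for all $i$. Together with \eqref{offdiag}, this shows that the matrix $(y_j\,\Theta_{D_j}\cdot D_i)$ is strictly diagonally dominant. Hence the Bott-Chern classes of the $\Theta_{D_j}$ are independent, which is (2). By Lemmas \ref{duality} and \ref{divisors}, $-\Theta_Y+\ddbar f\succ0$ near $B$ for some smooth $f\le 0$. Take $\varphi$ to be a large multiple of $\sum_jy_j\log|s_j|^2+f$.
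\end{proof}

\section{Preliminary estimates}\label{prelim}

Fix $0<S<T^*$. Let $B$, $\varphi$ and $U$ come from Lemma \ref{zariski}, applied to some big form. Suppose that $\psi$ is a function of the type in that lemma, with $\chi_S+\ddbar\psi\succeq c\omega$ off $B$. For example, we can apply the lemma to $\chi_S$. Write $|s|=\prod_j|s_j|$. We allow $B=\emptyset$, with $|s|=1$ and $U=\emptyset$.

The form $\ddbar\psi$ extends smoothly from $M\setminus B$ to $M$. So we can choose $S'>S$ and a small $c_0>0$ such that $\psi_t=(c_0+(1-c_0)t/S')\psi$ satisfies
\[
\chi_t+\ddbar\psi_t\succeq c\omega\quad\text{on }(M\setminus B)\times[0,S'].
\]
For $0<\varepsilon<1$ put
\[
\chi_t^\varepsilon=\chi_t+C\sum_j\frac{\varepsilon}{|s_j|^2+\varepsilon}\,\omega .
\]
If $C$ is large, independently of $\varepsilon$, then $\chi^\varepsilon_{S'}$ is ample. To see this, replace $|s_j|^2$ by $|s_j|^2+\varepsilon$ in $\psi$ and use \eqref{logreg}. Also, $\chi_0^\varepsilon\wedge\omega^{n-2}$ is the $(n-1)$st power of a Hermitian metric. By Gill's theorem \eqref{gill}, equation \eqref{scalar} with $\chi^\varepsilon_t$ in place of $\chi_t$ has a smooth solution $u_\varepsilon$ on $M\times[0,S']$. By the maximum principle, $u_\varepsilon$ decreases as $\varepsilon\downarrow0$.

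By a \emph{subsolution} on $[0,S_1]$ we mean a continuous function $w$ on $(M\setminus Z)\times[0,S_1]$, for some proper analytic subset $Z$, with the following properties. It is bounded above, it satisfies $w|_{t=0}\le0$, and for $t>0$ it is smooth with
\[
\chi_t+\ddbar w\succ0,\qquad \dot w\le F(\chi_t+\ddbar w).
\]

\begin{lemma}\label{zero}
With constants independent of $\varepsilon$:
\begin{enumerate}
\item every subsolution $w$ on $[0,S_1]\subset[0,S']$ satisfies $w\le u_\varepsilon$;
\item $\psi_t-Ct\le u_\varepsilon\le Ct$;
\item $u_\varepsilon-nt\log t$ is concave in $t$;
\item $n\log t+C\psi-C\le\dot u_\varepsilon\le u_\varepsilon/t+n\le C$ for $0<t\le S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $c$ and large $C$, the function $w'=\psi_t+c\log q_Z-Ct$ is a strict subsolution which tends to $-\infty$ along $B\cup Z$. By the concavity of $F$, the same holds for $(1-\tau)w+\tau w'$ when $0<\tau<1$. Its difference with $u_\varepsilon$ cannot attain its maximum at a positive time. Letting $\tau\to0$ proves (1). The lower bound in (2) is a special case. The upper bound follows from $\chi^\varepsilon_t\le C\omega$.

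Differentiating the equation twice in time gives $(\partial_t-L)\ddot u_\varepsilon\le-\ddot u_\varepsilon^2/n$. Hence $\ddot u_\varepsilon\le n/t$, which is (3). For (4), compare the derivative of this concave function at $t$ with its difference quotients on $[0,t]$ and $[t,S']$.
\end{proof}

For a small fixed $c_1>0$, put $v=u_\varepsilon-(1+c_1)\psi_t+C$. On $(M\setminus B)\times[0,S]$ this function solves
\begin{equation}\label{veq}
\dot v=F(\eta)+h-\kappa v,\qquad \eta=\theta+\ddbar v\succ0,
\end{equation}
with $\theta=\chi_t^\varepsilon+(1+c_1)\ddbar\psi_t$, $h=-(1+c_1)\dot\psi_t\ge0$ and $\kappa=0$. Moreover, for a constant $C$ independent of $\varepsilon$:
\begin{enumerate}
\item[(a)] $\theta\succeq C^{-1}\omega$, $F(\eta)\le C$ and $h-\kappa v\ge-C$;
\item[(b)] $1+C^{-1}|\log|s||\le v\le C(1+|\log|s||)$;
\item[(c)] $\theta$, $\dot\theta$, $\nabla\theta$, $\nabla^2\theta$, $\nabla h$ and $\ddbar h$ are bounded by $C|s|^{-2}$, and so are $\nabla v$ and $\ddbar v$ at the initial time.
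\end{enumerate}
The next two sections prove the following estimate. The case $\kappa=1$ is needed for Theorem \ref{main3}.

\begin{proposition}\label{apriori}
There is $b_0$, depending only on $\omega$ and $\varphi$, such that the following holds for $b\ge b_0$. Let $v$ be a smooth solution of \eqref{veq} on $(M\setminus B)\times[0,S]$, with $\kappa\in\{0,1\}$, satisfying (a)--(c). Suppose that
\[
e^{b\varphi}\left(|\nabla v|^2+|\ddbar v|\right)
\]
tends to zero at $B$, uniformly in time. Then it is bounded by a constant depending only on $\omega$, $\varphi$, $b$ and the constant in (a)--(c).
\end{proposition}

We call a constant with this dependence uniform, and write $C_0$ for constants depending only on $\omega$. We take $b_0$ so large that $e^{b_0\varphi}|s|^{-8}$ is bounded, and that $b_0>C_0+1$ for the constants $C_0$ in \eqref{Q2} and \eqref{Q1} below.

By (a) and the inequality $F\ge-n\log\cF-C$, we have $\cF\ge c$ and
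\begin{equation}\label{Lv}
(\partial_t-L)v=F+h-\kappa v-n+\sum_iF^i\theta_{i\ov i}\ge c\cF-C.
\end{equation}
Put $m=C_1|s|^{-2}$. Choose the uniform constant $C_1$ so large that $m$ bounds the quantities in (c), and also $1/\cF$, $v^3$ and $b|\nabla\varphi|$. Let $W$ be a small uniform multiple of $e^{b\varphi}$, such that $Wm^4\le1$. Finally, set
\[
G=|\nabla v|^2=\sum_k|v_k|^2,\qquad K=1+\sup_{(M\setminus B)\times[0,S]}WG.
\]

\section{Second order estimate}

In this section we prove a weighted form of the estimate in \cite{HMW,TW5,Gill}.

\begin{lemma}\label{second}
We have $W\sigma\le CK$ for a uniform constant $C$.
\end{lemma}

We need two differential inequalities. In the first, it is essential that the error term with denominator $\mu_k$ involves only the eigenvalues $\lambda_j$ with $j\ne k$ in its numerator.

\begin{lemma}\label{jacobi}
Put $p_i=\partial_i\log\sigma$ and $\Lambda_k=m+\sum_{j\ne k}|\lambda_j|$. Wherever $\sigma\ge m^2$,
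\[
(L-\partial_t)\log\sigma\ge-C_0\cF-C_0\sum_{i\ne k}\frac{\Lambda_k}{\sigma\mu_k}|p_i|^2.
\]
\end{lemma}

\begin{proof}
Let $g$ be the metric tensor of $\omega$. At the given point we use the coordinates of Guan-Li \cite{GL}, in which $g_{i\ov j}=\delta_{ij}$, $\partial_jg_{i\ov i}=0$ for all $i,j$, and $\eta$ is diagonal. The tensor $\tilde g=\sigma g-\eta$ has eigenvalues $\mu_k$. Up to a constant, $F=\log\det\tilde g-\log\det g$. Since $\ddbar v$ is closed, we may interchange a derivative index with an index of $\eta$ of the same type, at the cost of an error $O(m)$. We have
\begin{align*}
\sum_i\partial_i\partial_{\ov i}\tilde g_{k\ov k}&=\Delta\sigma-\sum_i\partial_k\partial_{\ov k}\eta_{i\ov i}+O(\sigma),\\
\sigma_{k\ov k}&=\sum_i\partial_k\partial_{\ov k}\eta_{i\ov i}-2\,\mathrm{Re}\sum_{i\ne l}\ov{\partial_kg_{i\ov l}}\,\partial_i\eta_{k\ov l}+O(\sigma).
\end{align*}
Apply the Laplacian to \eqref{veq}, and use $m\le\cF\sigma$. This gives
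\begin{equation}\label{Lsigma}
(L-\partial_t)\sigma\ge\sum_{i,k,l}\frac{|\partial_i\tilde g_{k\ov l}|^2}{\mu_k\mu_l}+\sum_k\sum_{i\ne l}\frac2{\mu_k}\mathrm{Re}\left(\ov{\partial_kg_{i\ov l}}\,\partial_i\eta_{k\ov l}\right)-C_0\cF\sigma.
\end{equation}

Consider a term of the second sum with $l\ne k$. Here $\partial_i\eta_{k\ov l}=-\partial_i\tilde g_{k\ov l}+O(\sigma)$. So the term is absorbed by the term $(i,k,l)$ of the first sum, up to an error $C_0(\mu_l+\sigma)/\mu_k\le C_0\cF\sigma$. This uses only terms of the first sum with $l\notin\{i,k\}$.

Now let $l=k\ne i$. Put $X=\partial_i\eta_{k\ov k}$ and $\tau=\partial_kg_{i\ov k}$. Then
\[
\partial_i\tilde g_{k\ov k}=\sigma_i-X,\qquad \partial_k\tilde g_{i\ov k}=\sigma\tau+e-X,\qquad e=O(m).
\]
We use the corresponding two terms of the first sum. They have not been used before, and different ordered pairs $(i,k)$ give different terms. Since $\mu_i=\sigma-\lambda_i$,
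\[
\frac{|X-\sigma\tau-e|^2}{\mu_i}+2\,\mathrm{Re}(\ov\tau X)=\frac{|X-\lambda_i\tau-e|^2}{\mu_i}+(\sigma+\lambda_i)|\tau|^2+2\,\mathrm{Re}(\ov\tau e).
\]
So up to $C_0\cF\sigma$, the pair $(i,k)$ contributes to \eqref{Lsigma} at least
\[
\frac1{\mu_k}\left(\frac{|\sigma_i-X|^2}{\mu_k}+\frac{|X-\lambda_i\tau-e|^2}{\mu_i}\right)\ge\frac{|\sigma_i-\lambda_i\tau-e|^2}{\mu_k(\mu_i+\mu_k)}.
\]
We have $\mu_i+\mu_k\le\sigma+\Lambda_k$, $|\lambda_i\tau+e|\le C_0\Lambda_k$ and $\Lambda_k\le C_0\sigma$. Hence the right side is at least
\[
\frac\sigma{\mu_k}\left(|p_i|^2-C_0\frac{\Lambda_k}\sigma|p_i|^2-C_0\right).
\]
Sum over $i\neq k$, divide by $\sigma$, and subtract $\sum_iF^i|p_i|^2=\sum_{i\ne k}|p_i|^2/\mu_k$.
\end{proof}

From here on, subscripts denote Chern covariant derivatives for $\omega$. Put
\[
V_i=\sum_k|v_{ki}+b\varphi_iv_k|^2,\qquad X_i=\sum_k(v_{ki}+b\varphi_iv_k)v_{\ov k},\qquad Y_i=\sum_kv_kv_{i\ov k}.
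\]
Then
\begin{equation}\label{XY}
(WG)_i=W(X_i+Y_i),\qquad|X_i|^2\le GV_i,\qquad|Y_i|\le|\lambda_i||v_i|+m\sqrt G.
\end{equation}

\begin{lemma}\label{bochner}
We have
\[
(L-\partial_t)(WG)\ge W\sum_iF^i\left(V_i+\frac{\lambda_i^2}8-8m^2|v_i|^2\right)+bWG\,L\varphi-C_0\cF(WG+1).
\]
\end{lemma}

\begin{proof}
Differentiate \eqref{veq} once. Commuting $v_{ki\ov i}$ to $v_{i\ov ik}$ produces a curvature term $O(\sqrt G)$ and a torsion term $O(\sum_p|v_{p\ov i}|)$. Since $1\le m\cF$, we obtain
\[
(L-\partial_t)G\ge\sum_{i,k}F^i\left(|v_{ki}|^2+\frac12|v_{k\ov i}|^2\right)-C_0\cF(G+m^4).
\]
Also $\sum_k|v_{k\ov i}|^2\ge\frac12\lambda_i^2-m^2$. By the product rule,
\[
\frac{(L-\partial_t)(WG)}W\ge\sum_iF^i\left(V_i+\frac{\lambda_i^2}4+2b\,\mathrm{Re}(\varphi_{\ov i}Y_i)\right)+bG\,L\varphi-C_0\cF(G+m^4).
\]
Finally, \eqref{XY} gives $2b|\varphi_i||Y_i|\le\frac18\lambda_i^2+8m^2|v_i|^2+G+m^4$.
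\end{proof}

\begin{proof}[Proof of Lemma \ref{second}]
Put $\varrho=K/W\ge m^4$ and $y=G/\varrho\in[0,1]$. Consider
\[
Q=\log(W\sigma)+\gamma(y)+\frac Av,\qquad\gamma(y)=-\frac1{C_2}\log(2-y).
\]
Here $C_2\ge1$ will depend only on $\omega$, and $A\ge8$ will be uniform. Note that $\frac1{2C_2}\le\gamma'\le1$ and $\gamma''=C_2\gamma'^2$. The function $Q$ tends to $-\infty$ at $B$, so it attains its maximum. It suffices to show that $\sigma\le A'\varrho$ at the maximum point, for a uniform $A'\ge1$. At the initial time this follows from (c). So suppose that the maximum occurs later, and that $\sigma>A'\varrho$ there.

At this point $p_i=-b\varphi_i-\gamma'y_i+Av^{-2}v_i$. Hence
\[
|p_i|^2\le3\gamma'^2|y_i|^2+3z_i,\qquad z_i=m^2+A^2v^{-4}|v_i|^2.
\]
Insert this in Lemma \ref{jacobi}. Since $\Lambda_k\le C_0\sigma$, we can fix $C_2$ so that the terms with $|y_i|^2$ are absorbed by $\gamma''\sum_iF^i|y_i|^2$. For the other terms we use $m^4\le\varrho$ and $|v_i|^2\le\varrho$. For any $\delta>0$,
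\[
\frac{\Lambda_kz_i}\sigma\le\frac{\delta\Lambda_k^2}\varrho+\frac{\varrho z_i^2}{\delta\sigma^2}\le\frac{\delta\Lambda_k^2}\varrho+\frac2{\delta A'^2}\left(1+\frac{A^4|v_i|^2}{v^8}\right).
\]
Moreover $\sum_k\Lambda_k^2/\mu_k\le C_0(m^2\cF+\sum_iF^i\lambda_i^2)$. Choose $\delta$, depending only on $\omega$, so that the terms with $\lambda_i^2$ are absorbed by the term $\frac{\gamma'}{8\varrho}\sum_iF^i\lambda_i^2$ from Lemma \ref{bochner}. Using \eqref{Lv}, we arrive at
\begin{equation}\label{Q2}
\begin{split}
0\ge(L-\partial_t)Q\ge{}&b(1+\gamma'y)L\varphi-C_0\cF+\frac A{v^2}(c\cF-C)\\
&+\left(\frac{2A}{v^3}-\frac8{m^2}-\frac{C_0A^4}{A'^2v^8}\right)\sum_iF^i|v_i|^2.
\end{split}
\end{equation}
The last line is nonnegative if $A'^2\ge C_0A^3$, because $m\ge v^3\ge1$. Since $F\le C$, an upper bound for $\cF$ gives an upper bound for $\sigma$. So if $A'$ is large, then $c\cF-C\ge c\cF/2$.

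If the point lies in $U$, then $L\varphi\ge\cF$, and \eqref{Q2} contradicts $b>C_0$. Outside $U$ we have $v\le C$ and $|L\varphi|\le C\cF$, and \eqref{Q2} is impossible when $A$ is large. Choosing first $A$ and then $A'$ completes the proof.
\end{proof}

\section{First order estimate}

By Lemma \ref{second}, Proposition \ref{apriori} is a consequence of the following bound.

\begin{lemma}\label{first}
We have $K\le C$ for a uniform constant $C$.
\end{lemma}

We use the Liouville theorem of Tosatti-Weinkove \cite{TW4}. It states that a bounded Lipschitz function $w$ on $\C^n$ is constant if $\ddbar w\succeq0$ for the Euclidean metric and $w$ is maximal. Maximal means the following: if $w'$ is continuous with $\ddbar w'\succeq0$ near the closure of a bounded open set $\Omega$, and $w'\le w$ on $\partial\Omega$, then $w'\le w$ on $\Omega$. Since $v$ is unbounded near $B$, we must first keep the blow-up point away from $B$. For this we use a test function like that of B\l ocki \cite{Bl}.

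\begin{proof}
Suppose $K$ is large, and let $(x,t)$ be a maximum point of
\[
Q=\log(WG)+\frac1v.
\]
There $WG\ge(K-1)/e$. So $t$ is not the initial time, and $G\ge m^4$. At this point $(X_i+Y_i)/G=v_i/v^2$. By \eqref{XY},
\[
\frac{V_i}G-\frac{|X_i+Y_i|^2}{G^2}\ge-\frac{2|v_i||Y_i|}{v^2G}\ge-\frac{\lambda_i^2}{8G}-\frac{9|v_i|^2}{v^4}-1.
\]
Lemma \ref{bochner} and \eqref{Lv} now give
\begin{equation}\label{Q1}
0\ge bL\varphi-C_0\cF-\frac C{v^2}+\left(\frac2{v^3}-\frac9{v^4}-\frac8{m^2}\right)\sum_iF^i|v_i|^2.
\end{equation}
By (b) and the bound $\cF\ge c$, there is a uniform neighborhood $U'\subset U$ of $B$ on which $v\ge9$ and $C/v^2\le\cF$. As $b>C_0+1$, inequality \eqref{Q1} fails on $U'$. Therefore $x\notin U'$.

We finish with the blow-up argument of Dinew-Ko\l odziej \cite{DK}. If the lemma is false, there are solutions $v_j$, satisfying (a)--(c) with the same constant, for which $K_j\to\infty$. Let $(x_j,t_j)$ be the points just found. We may assume that $x_j\to x_\infty\notin B$. Take coordinates at $x_\infty$ in which $\omega(x_\infty)$ is Euclidean, and put
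\[
w_j(z)=v_j(x_j+K_j^{-1/2}z,\,t_j).
\]
Near $x_\infty$ the weight $W$ is bounded above and below, and $v_j$ is bounded by (b). So by Lemma \ref{second}, $w_j$, $\nabla w_j$ and $\ddbar w_j$ are uniformly bounded on balls exhausting $\C^n$. Also $|\nabla w_j(0)|\ge c$. A subsequence converges in $C^{1,\alpha}_{loc}$ to a nonconstant bounded Lipschitz function $w$ with $\ddbar w\succeq0$.

We claim that $w$ is maximal. If not, mollify a competitor and add a small multiple of $|z|^2$. We get a smooth $\phi$ with $\ddbar\phi\succ0$ on $\ov\Omega$, such that $\phi-w$ is larger at some interior point than on $\partial\Omega$. For large $j$, the function $\phi-w_j$ then has an interior maximum. At the corresponding point, all the eigenvalues $\mu_k$ for $v_j$ are at least $cK_j$. This contradicts $F\le C$. So $w$ is maximal, contrary to the Liouville theorem.
\end{proof}

\section{Higher order estimates and proof of the main theorems}

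Each $u_\varepsilon$ is smooth on $M$. So the functions $v$ of Section \ref{prelim} satisfy the decay hypothesis of Proposition \ref{apriori} with $b=b_0$. We conclude that
\begin{equation}\label{finite}
e^{b_0\varphi}\left(|\nabla u_\varepsilon|^2+|\ddbar u_\varepsilon|\right)\le C\quad\text{on }(M\setminus B)\times[0,S],
\end{equation}
with $C$ independent of $\varepsilon$. By Lemma \ref{zero}(4), the $\mu_k$ are then bounded above and below on compact subsets of $(M\setminus B)\times(0,S]$. There the equation is concave and uniformly parabolic. The local Evans-Krylov estimate for this equation (\cite[Section 6]{Gill}, \cite[Section 5]{Chu}) turns these bounds into a parabolic $C^{2+\alpha}$ bound. Schauder theory then bounds all derivatives. So $u_\varepsilon$ decreases to a smooth solution $u$ on $(M\setminus B)\times(0,S]$.

Let $u^0$ be the smooth solution on $[0,T)$. By Lemma \ref{zero}, $u^0\le u\le Ct$. So $u$ is continuous at $t=0$, and is a subsolution. The proof of Lemma \ref{zero}(1), with $u^0$ in place of $u_\varepsilon$, gives $u\le u^0$. Thus $u=u^0$ for $t<T$. By Lemma \ref{zero}(1), $u$ is the largest subsolution on each $[0,S_1]\subset[0,S]$. In particular it does not depend on $S$, $B$ or $\psi$, and it is defined for all $t<T^*$.

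\begin{proof}[Proof of Theorem \ref{main2}]
Put $B_t=B(\chi_t)$, which is empty exactly when $t<T$. If $t<t'$ and $N\in\cN(\chi_{t'})$, then $(t/t')N\in\cN(\chi_t)$. So $B_t$ increases with $t$. Since ampleness is open, $B_{t'}=B_t$ for $t'$ slightly larger than $t$. Lemma \ref{zariski}(2) bounds the number of components. The construction above, with $B=B_S$, now gives (1) and the first half of (2).

Let $w$ be a subsolution on $[0,S_1]$. For $\tau>0$, extend $w(S_1)+\tau\log q_Z$ by $-\infty$ on $Z$. The result $w_\tau$ satisfies $\chi_{S_1}+\ddbar w_\tau\succeq-C\tau\omega$ on $M$ in the viscosity sense, and hence as a current. Taking convex combinations with $\chi_0$, and $\tau$ small, we see that $\chi_t$ is big for every $t<S_1$. Thus $S_1\le T^*$, which completes (2).

For (3), suppose that $\omega_t\ge c\omega$ on $V\setminus B_t$, where $V$ is a neighborhood of a point $p$ of a component $D$ of $B_t$. Then $\dot u(t)$ is bounded below on $V\setminus B_t$. Since $\dot u\le u/t+n$, the function $u(t)$ is bounded there.

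Letting $\varepsilon\to0$ shows that $\chi_t+\ddbar u(t)\succeq0$ as a current on $M$. Hence $\chi_t+\ddbar u(t)\succeq2\zeta\omega$ for some smooth $\zeta\ge0$ with $\zeta(p)>0$. Let $\psi$ be the function of Lemma \ref{zariski} for $\chi_t$. For $0<\tau<\frac12$, the function $w=(1-\tau)u(t)+\tau\psi$ satisfies
\[
\chi_t-\zeta\omega+\ddbar w\succeq c\tau\omega.
\]
By Theorem \ref{nakai}(2), there is an effective $N_\tau$ such that $\chi_t-\zeta\omega-\Theta_{N_\tau}$ is ample and $\chi_t+\ddbar w\succeq2\pi[N_\tau]$. In particular $N_\tau\ge N(\chi_t)$.

Let $a_\tau$ be the coefficient of $D$ in $N_\tau$. The function $w-a_\tau\log|s_D|^2$ has Laplacian bounded below, so it is bounded above. As $u(t)$ is bounded on $V\setminus B_t$, this forces $a_\tau\le C\tau$. By Lemma \ref{zariski}(1) and \eqref{offdiag},
\[
0=(\chi_t-\Theta_{N_\tau})\cdot D+\Theta_{N_\tau-N(\chi_t)}\cdot D\ge(\zeta\omega)\cdot D-C\tau.
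\]
Since $(\zeta\omega)\cdot D>0$, this is false for small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The formula for $T$ is Theorem \ref{nakai}(1). Suppose that $T<T^*$. Since $\chi_T$ is a limit of ample forms, $N\in\cN(\chi_T)$ implies $\tau N\in\cN(\chi_T)$ for $0<\tau\le1$. So $N(\chi_T)=0$. By Lemma \ref{zariski}(1), the nonempty set $B_T$ is the union of the prime divisors with $\Vol_T(D)=0$. The statement about convergence follows from parts (1) and (3) of Theorem \ref{main2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The form $\chi_\infty$ is big. Let $B$, $\psi$ and $\varphi$ be given by Lemma \ref{zariski} for this form. For every $S$, Section \ref{prelim} applies with these $B$ and $\varphi$, and with $S\psi$ in place of $\psi$. So $u$ is smooth off $B$ for all time. It satisfies \eqref{finite} with a constant depending on $S$, but with $b_0$ independent of $S$.

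The function $nt\log t+t(\psi-C)$ is a subsolution. Therefore
\[
w=\frac ut-n\log t\ge\psi-C.
\]
Since $tw$ is concave and vanishes at $t=0$, the function $w$ decreases to a limit $w_\infty\ge\psi-C$, and $w_\infty\le\partial_t(tw)\le w$. In terms of the equation, this says
\begin{equation}\label{sandwich}
w_\infty+n\le F\left(\chi_\infty+\frac{\chi_0}t+\ddbar w\right)\le w+n.
\end{equation}

Fix $t_0\in(0,T)$ and use the time $\tau=\log(t/t_0)\ge0$. Then
\[
\partial_\tau w=F\left(\chi_\infty+\frac{\chi_0}t+\ddbar w\right)-w-n.
\]
Here $w\le w(t_0)\le C$. So for small $c_1>0$, the function $v=w-(1+c_1)\psi+C$ solves \eqref{veq} with $\kappa=1$. It satisfies (a)--(c) with a constant independent of the time interval. By \eqref{finite}, the decay hypothesis holds on each bounded interval for $b=b_0+1$. Proposition \ref{apriori} therefore bounds $\ddbar w$ on compact subsets of $M\setminus B$, uniformly for $t\ge t_0$.

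The functions $\lambda^{-1}u(\lambda t)-nt\log\lambda$ solve \eqref{scalar} with $\chi_0/\lambda$ in place of $\chi_0$. By \eqref{sandwich}, the higher order estimates apply to them on $1\le t\le2$, uniformly as $\lambda\to\infty$. Hence $w\to w_\infty$ in $C^\infty_{loc}(M\setminus B)$, and
\[
F(\chi_\infty+\ddbar w_\infty)=w_\infty+n.
\]
Define $\omega_\infty$ by $\omega_\infty^{n-1}=(\chi_\infty+\ddbar w_\infty)\wedge\omega^{n-2}$. Then $\omega_t^{n-1}/t\to\omega_\infty^{n-1}$. Applying $\ddbar$ to the last display gives the stated equation for $\omega_\infty$.

Finally, let $w'_\infty$ be the limit obtained from another initial metric. Then $nt\log t+tw'_\infty$ is a subsolution of \eqref{scalar}, so $w'_\infty\le w_\infty$. By symmetry, the two limits are equal.
\end{proof}

\end{document}
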